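\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tw}{\sc Theorem}[section]
\newtheorem{lemat}[tw]{\sc Lemma}
\newtheorem{wn}[tw]{\sc Corollary}
\def\er{\mathbb{R}}
\def\zet{\mathbb{Z}}
\def\ef{\mathbb{F}}
\title{Cube Tilings in Which All Cubes Are Far Apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubes $[0,1)^d+t$, $t\in T$, form a cube tiling if every point of $\er^d$ lies in exactly one of them. Any two of their centres are at distance at least $1$, with equality only for a twin pair, that is, for two cubes with a common facet. Keller conjectured in 1930 that a twin pair always exists. This holds for $d\le 7$ and fails for $d\ge 8$. We show that even approximate forms of the conjecture fail: for all large $d$ there is a periodic cube tiling of $\er^d$ in which any two centres are at distance at least $(\log_2 d)^{1/8}$. In particular, the largest area of contact between two cubes of a tiling can be arbitrarily small. We also prove a form of Keller's conjecture that is valid in every dimension $d\geq 2$: some two cubes differ by $ke_j$ with $1\le k\le d-1$. Here $d-1$ cannot be replaced by $\frac12 d^{1/3}$.
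\end{abstract}

\section{Introduction}

We call $T\subset\er^d$ a {\it tiling set} if the cubes $[0,1)^d+t$, $t\in T$, partition $\er^d$. The partition itself is a {\it cube tiling}. Two of its cubes are a {\it twin pair} if their translation vectors differ by one of the standard basis vectors $e_1,\ldots,e_d$. Keller \cite{Ke} conjectured that no cube tiling avoids twin pairs. Haj\'os \cite{H} proved this for lattices, and Perron \cite{P} proved it for $d\le 6$. Lagarias and Shor \cite{LS1} found counterexamples for $d\ge10$, and Mackey \cite{M} found one for $d=8$. After partial results of Debroni et al.\ \cite{De}, Kisielewicz and {\L}ysakowska \cite{KL} and Kisielewicz \cite{Kis}, the case $d=7$ was confirmed by Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN}.

Write $|x|$ for the Euclidean norm, and let
\begin{equation}
\sigma(T)=\inf\{|t-s|\colon t,s\in T,\ t\neq s\}\qquad{\rm and}\qquad \sigma_d=\sup_T\sigma(T),
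\end{equation}
where $T$ runs over the tiling sets in $\er^d$. Distinct points of $T$ satisfy $|t-s|\ge1$, with equality exactly for twin pairs. Hence $\sigma_d=1$ for $d\le7$, and $\sigma(T)=1$ for lattice tilings in all dimensions. In the introduction to \cite{KL}, Keller's conjecture is presented as the first case of a wider question: how far can the cubes of a tiling move away from one another as $d$ grows?

The closest earlier result is that of Lagarias and Shor \cite{LS2}. They constructed tilings in which no two cubes have a common face of dimension greater than $d-\frac13\sqrt d$. This concerns only pairs with $t-s\in\zet^d$, and places no restriction on two cubes that share, say, half of a facet. Moreover, the tilings of \cite{LS1,LS2,M} are $2\zet^d$-periodic, so they have $\sigma(T)\le2$. These results leave room for an approximate version of Keller's conjecture, asserting that $\sigma_d$ is bounded, or that some two cubes always share a fixed fraction of a facet. We prove that both assertions are false.

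\begin{tw}\label{main}
For every sufficiently large $d$ there is a periodic tiling set $T\subset\frac12\zet^d$ such that
$$|t-s|\ge(\log_2 d)^{1/8}\qquad\text{for all distinct } t,s\in T.$$
In particular, $\sigma_d\to\infty$.
\end{tw}

\begin{wn}\label{area}
For every sufficiently large $d$:

$(i)$ there is a cube tiling of $\er^d$ in which the closures of any two cubes meet in a set of $(d-1)$-dimensional volume at most $\exp\big(1-(\log_2d)^{1/4}\big)$;

$(ii)$ the space $L^2([0,1]^d)$ has an orthonormal basis of exponentials $e^{2\pi i\langle t,x\rangle}$ whose frequencies are pairwise at distance at least $(\log_2 d)^{1/8}$.
\end{wn}

Our proof of Theorem \ref{main} uses the block substitution of Lagarias and Shor \cite{LS1}, with Mackey's code as the outer code. In \cite{LS1} the outer code has twin pairs, and specially designed blocks remove them. Here the outer code has no twin pairs and the blocks come from an arbitrary coloured tiling. One substitution then removes close pairs that are told apart by one bit of the colour, and the remaining bits are passed to the next substitution as sums modulo $2$. When all bits have been used, the least squared distance has doubled. The construction also creates many new pairs at the doubled distance, and we must control their number in order to repeat it.

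The theorem has a counterpart for the graphs of Corr\'adi and Szab\'o \cite{CS}. Two words in $\{0,1,2,3\}^d$ are {\it dichotomous} if at some position their letters differ by exactly $2$. They are adjacent in the {\it Keller graph} if they are dichotomous and differ in at least two positions. Mackey's theorem says that for $d=8$ this graph has a clique of size $2^d$. We show that ``two positions'' may be replaced by an unbounded number.

\begin{tw}\label{clique}
For every sufficiently large $d$ there are $2^d$ pairwise dichotomous words in $\{0,1,2,3\}^d$, any two of which differ in at least $\frac49(\log_2d)^{1/4}$ positions.
\end{tw}

It is natural to ask what remains of Keller's conjecture in high dimensions. In its original form it asked for a {\it column}, that is, for $t$ and $j$ with $t+\zet e_j\subset T$ (see \cite{LP}, where this form is proved for $d\le6$). The next theorem shows that a part of a column is always present, and that its guaranteed density decays polynomially in $d$.

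\begin{tw}\label{rows}
Let $d\ge2$.

$(i)$ For every tiling set $T\subset\er^d$ and every positive integer $m$ there are $t\in T$ and $j$ such that more than $m/d$ of the points $t,t+e_j,\ldots,t+(m-1)e_j$ belong to $T$. In particular, $t-s=ke_j$ for some $t,s\in T$, some $j$ and some $k\in\{1,\ldots,d-1\}$.

$(ii)$ There are a tiling set $T\subset\er^d$ and an integer $m>\frac12d^{1/3}$ such that, whenever $t,s\in T$ and $t-s=ke_j$, the number $k$ is a multiple of $m$.
\end{tw}

We do not determine the order of growth of $\sigma_d$. Two touching cubes give $\sigma_d\le\sqrt d$, and the gap between this and Theorem \ref{main} is large. The correct exponent in Theorem \ref{rows} also remains open, and we do not improve the bound on common faces from \cite{LS2}.

Section 2 collects the basic notions, and Section 3 describes the substitution. Section 4 treats pairs of cubes with an integer difference, and Section 5 treats all other pairs. Theorem \ref{main} and its consequences are proved in Section 6, and Theorem \ref{rows} in Section 7.

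\section{Basic notions}

\subsection{Cube tilings}

We write $[n]=\{1,\ldots,n\}$. Points $t,s\in\er^n$ are {\it congruent}, written $t\equiv s$, if $t-s\in\zet^n$. For a positive integer $q$, a set or a function is $q$-{\it periodic} if it is invariant under translations by $q\zet^n$.

Let $T\subset\er^n$ be a tiling set. We use {\it Keller's condition} \cite{Ke}: for distinct $t,s\in T$ there is $i\in[n]$ with $t_i-s_i\in\zet\setminus\{0\}$.

Each cube of the tiling contains exactly one point of $\zet^n$. For $b\in\zet^n$ let $t(b)\in T$ be the translation vector of the cube containing $b$, and put $\omega(b)=b-t(b)\in[0,1)^n$. The map $b\mapsto t(b)$ is a bijection of $\zet^n$ onto $T$, and Keller's condition becomes
\begin{equation}\label{kel}
b\ne b'\quad\Longrightarrow\quad b_i\neq b'_i\ \text{ and }\ \omega_i(b)=\omega_i(b')\ \text{ for some } i\in[n].
\end{equation}

\subsection{Mackey's code}

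The construction rests on the following result.

\begin{tw}[Mackey \cite{M}]\label{mackey}
There is a set $W\subset\{0,1,2,3\}^8$ of $2^8$ pairwise dichotomous words, any two of which differ in at least two positions.
\end{tw}

We fix such a set $W$ for the rest of the paper.

\begin{lemat}\label{box}
If $a_i\in\{0,2\}$ and $b_i\in\{1,3\}$ for $i\in[8]$, then the box $\{a_1,b_1\}\times\cdots\times\{a_8,b_8\}$ contains exactly one word of $W$.
\end{lemat}

\begin{proof}
No two words of such a box are dichotomous, so it contains at most one word of $W$. There are $4^8$ boxes, and each word lies in $2^8$ of them. Since $2^8|W|=4^8$, every box contains a word of $W$.
\end{proof}

\section{Block substitution}

\subsection{One substitution}

Let $T\subset\er^n$ be a tiling set. A vector $z\in\er^n$ is {\it admissible} for $T$ if no point of $T+z$ is congruent to a point of $T$. Admissible vectors exist because $T$ is countable. Given an admissible $z$ and any function $\chi\colon T\to\{0,1\}$, define four pairwise disjoint sets
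$$
L_0=\chi^{-1}(0),\qquad L_2=\chi^{-1}(1),\qquad L_1=L_0+z,\qquad L_3=L_2+z,
$$
and let
$$
T^*=\bigcup_{w\in W}L_{w_1}\times\cdots\times L_{w_8}\subset\er^{8n}.
$$
Every $x\in T^*$ has a unique representation
$$
x=(t^1+\varepsilon_1z,\ldots,t^8+\varepsilon_8z),\qquad t^i\in T,\quad \varepsilon_i\in\{0,1\}.
$$
We call $t^1,\ldots,t^8$ the {\it components} of $x$. The {\it word} of $x$ is the element $w\in W$ given by $w_i=\varepsilon_i+2\chi(t^i)$.

\begin{lemat}\label{one}
The set $T^*$ is a tiling set. If $x,y\in T^*$ are congruent and have components $t^i$ and $s^i$, respectively, then:

$(i)$ $x-y=(t^1-s^1,\ldots,t^8-s^8)$, and so $t^i\equiv s^i$ for all $i$;

$(ii)$ if $t^i=s^i$ for all $i\ne j$, then $\chi(t^j)=\chi(s^j)$.
\end{lemat}

\begin{proof}
Let $p=(p^1,\ldots,p^8)\in(\er^n)^8$. The point $p^i$ lies in exactly one cube with translation vector in $T$, and in exactly one with translation vector in $T+z$. The first vector belongs to some $L_{a_i}$ with $a_i$ even, and the second to some $L_{b_i}$ with $b_i$ odd. The points $x\in T^*$ with $p\in[0,1)^{8n}+x$ therefore correspond bijectively to the words of $W$ in $\prod_i\{a_i,b_i\}$. By Lemma \ref{box} there is exactly one such word, so $T^*$ is a tiling set.

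If $x\equiv y$, then admissibility forces $x$ and $y$ to have the same $\varepsilon_1,\ldots,\varepsilon_8$. This gives $(i)$. Under the assumption of $(ii)$, the words of $x$ and $y$ agree outside position $j$. By Theorem \ref{mackey} they are equal, and hence $\chi(t^j)=\chi(s^j)$.
\end{proof}

\subsection{Iterated substitution}\label{iter}

Now let $\chi\colon T\to\ef_2^h$ be any function, which we call a {\it colouring}. We define tiling sets $T_l\subset\er^{8^ln}$ and colourings $\chi_l\colon T_l\to\ef_2^{h-l}$ for $l=0,\ldots,h$, starting from $T_0=T$ and $\chi_0=\chi$.

For $l<h$ write $\chi_l=(\chi_l',\chi_l'')$, where $\chi'_l$ is the first bit. Choose a vector $z_l$ admissible for $T_l$, and let $T_{l+1}=T_l^*$ be formed from $\chi_l'$ and $z_l$. If $x\in T_{l+1}$ has components $x^1,\ldots,x^8\in T_l$, put
$$
\chi_{l+1}(x)=\chi_l''(x^1)+\cdots+\chi_l''(x^8).
$$
Taking components repeatedly, we attach to each point of $T_l$ a sequence of $8^l$ points of $T$, its $T$-{\it components}. If $T$ and $\chi$ are $q$-periodic, then so are all $T_l$ and $\chi_l$.

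\begin{lemat}\label{many}
Let $x,y\in T_h$ be congruent, with $T$-components $t^i$ and $s^i$, $i\in[8^h]$. Then:

$(i)$ $x-y=(t^i-s^i)_{i\in[8^h]}$, and so $t^i\equiv s^i$ for all $i$;

$(ii)$ if $t^i=s^i$ for all $i\ne j$, then $\chi(t^j)=\chi(s^j)$.
\end{lemat}

\begin{proof}
Part $(i)$, for every $T_l$, follows by repeated use of Lemma \ref{one}$(i)$. For $(ii)$ we prove the following statement by induction on $l$.

{\it If $x,y\in T_l$ are congruent, $\chi_l(x)=\chi_l(y)$, and their $T$-components agree except possibly at position $j$, then $\chi(t^j)=\chi(s^j)$.}

This is trivial for $l=0$. Let $x,y\in T_{l+1}$ satisfy the assumptions. By $(i)$, their components in $T_l$ agree except possibly for the pair $x^r,y^r$ that contains position $j$, and $x^r\equiv y^r$. Lemma \ref{one}$(ii)$ gives $\chi'_l(x^r)=\chi'_l(y^r)$. In the equation $\chi_{l+1}(x)=\chi_{l+1}(y)$ seven summands cancel, which leaves $\chi''_l(x^r)=\chi''_l(y^r)$. Thus $\chi_l(x^r)=\chi_l(y^r)$, and the inductive hypothesis applies to $x^r,y^r$.

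For $l=h$ the assumption on $\chi_l$ is void, so we obtain $(ii)$.
\end{proof}

\section{Distances between congruent points}

For a tiling set $T$ and $\beta>0$ let
$$
\mu(T)=\inf\{|t-s|^2\colon t,s\in T,\ t\equiv s,\ t\ne s\},\qquad
\theta(T,\beta)=\sup_{t\in T}\ \sum_{\substack{s\in T\setminus\{t\}\\ s\equiv t}}2^{-\beta|t-s|^2}.
$$
We want to increase $\mu$. The quantity $\theta$ bounds the number of colours needed to do so.

\begin{lemat}\label{double}
Let $D,\beta,q$ be positive integers with $2D\le q^2$, and put $h=2D\beta$. Let $T\subset\er^n$ be a $q$-periodic tiling set with
$$\mu(T)\ge D\qquad\text{and}\qquad\theta(T,\beta)\le1.$$
Then there is a $q$-periodic colouring $\chi\colon T\to\ef_2^h$ such that, for every choice of admissible vectors in Subsection \ref{iter},
$$\mu(T_h)\ge 2D\qquad\text{and}\qquad\theta(T_h,7\beta+1)\le1.$$
\end{lemat}

\begin{proof}
Join $t,s\in T$ by an edge if $t\equiv s$ and $0<|t-s|^2<2D$. Each neighbour of $t$ contributes more than $2^{-h}$ to a sum that is at most $1$. Hence $t$ has fewer than $2^h$ neighbours.

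Consider the quotient of this graph by $q\zet^n$. It is finite, its degrees are less than $2^h$, and it has no loops because $2D\le q^2$. Colour it greedily with the elements of $\ef_2^h$, and lift the colouring to $T$. We obtain a $q$-periodic $\chi$ that gives different colours to adjacent points.

Let $x,y\in T_h$ be distinct and congruent, with $T$-components $t^i$ and $s^i$. By Lemma \ref{many}$(i)$,
\begin{equation}\label{sum}
|x-y|^2=\sum_{i\in[8^h]}|t^i-s^i|^2,
\end{equation}
and every non-zero summand is at least $D$. If there are two non-zero summands, then $|x-y|^2\ge2D$. If the $j$th is the only one, then $\chi(t^j)=\chi(s^j)$ by Lemma \ref{many}$(ii)$. The points $t^j$ and $s^j$ are then not adjacent, and again $|x-y|^2\ge2D$. Thus $\mu(T_h)\ge2D$.

Put $\beta'=7\beta+1$ and $N=8^h=2^{6D\beta}$. Since $\mu(T)\ge D$,
$$
\theta(T,\beta')\le2^{-(6\beta+1)D}\,\theta(T,\beta)\le\frac1{2N}.
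$$
Fix $x\in T_h$. By Lemma \ref{many}$(i)$, a point $y\in T_h$ congruent to $x$ is determined by its $T$-components, and these are congruent to the corresponding $T$-components of $x$. Therefore \eqref{sum} gives
$$
\sum_{\substack{y\in T_h\\ y\equiv x}}2^{-\beta'|x-y|^2}\le\big(1+\theta(T,\beta')\big)^N\le\Big(1+\frac1{2N}\Big)^N<2.
$$
Removing the term $y=x$, we get $\theta(T_h,\beta')\le1$.
\end{proof}

\section{Distances between incongruent points}

We now choose the vectors $z_l$ so that incongruent points are far apart, whatever colourings are used. The {\it weight} of a vector in $\ef_2^n$ is the number of its non-zero coordinates. When such a vector is regarded as a point of $\er^n$, its coordinates are taken in $\{0,1\}$. The first lemma is the usual Gilbert--Varshamov count.

\begin{lemat}\label{gv}
If $U$ is a subspace of $\ef_2^n$ with $\dim U\le n/8$, then there is $u\in\ef_2^n$ such that every vector of $u+U$ has weight greater than $n/4$.
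\end{lemat}

\begin{proof}
The number of vectors $u$ that fail is at most
$$
|U|\sum_{i\le n/4}\binom ni\le2^{n/8}\sum_{i=0}^n\binom ni3^{n/4-i}=\big(2^{1/8}\cdot4\cdot3^{-3/4}\big)^n,
$$
and $2^{1/8}\cdot4\cdot3^{-3/4}<2$.
\end{proof}

Fix an integer $n_0\ge10$ and let $n_l=8^ln_0$. We define subspaces $U_l\subset\ef_2^{n_l}$, beginning with $U_0=\{0\}$. Given $U_l$, take $u_l$ from Lemma \ref{gv} and put
$$
U_{l+1}=\big(U_l+\{0,u_l\}\big)^8.
$$
The lemma applies at every step, since
\begin{equation}\label{dim}
\dim U_l=\tfrac87(8^l-1)<\tfrac87\,8^l\le n_l/8 .
\end{equation}
By induction, every non-zero vector of $U_l$ has weight at least $n_0/4$.

We say that a tiling set $T\subset\frac12\zet^{n_l}$ has {\it level} $l$ if $2t\bmod2$ belongs to $U_l$ for every $t\in T$. For example, $\zet^{n_0}$ has level $0$.

\begin{lemat}\label{level}
Let $T$ be a tiling set of level $l$.

$(i)$ If $t,s\in T$ are incongruent, then $|t-s|^2\ge n_0/16$.

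$(ii)$ The vector $z=\frac12u_l$ is admissible for $T$. For every $\chi\colon T\to\{0,1\}$, the set $T^*$ formed from $\chi$ and $z$ has level $l+1$.
\end{lemat}

\begin{proof}
In $(i)$, the vector $2(t-s)\bmod2$ is a non-zero element of $U_l$. So at least $n_0/4$ coordinates of $t-s$ have absolute value at least $\frac12$.

In $(ii)$, for $t,s\in T$ the vector $2(t+z-s)\bmod2$ lies in $u_l+U_l$ and is therefore non-zero. Hence $z$ is admissible. The last assertion follows from the definitions of $T^*$ and $U_{l+1}$.
\end{proof}

\section{The proof of Theorem \ref{main}}

The main theorem follows from an explicit version of it.

\begin{tw}\label{explicit}
Let $k$ be a positive integer, and suppose that $\log_2d\ge(k+11)14^k$. Then there is a $2^k$-periodic tiling set $T\subset\frac12\zet^d$ with $\sigma(T)^2\ge2^k$.
\end{tw}

\begin{proof}
{\it The parameters.} Put $q=2^k$, $\beta_0=k+10$ and $\beta_{i+1}=7\beta_i+1$. Then $\beta_i+\frac16=7^i(\beta_0+\frac16)$, so $\beta_i\le7^i(k+11)$. The number
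$$
L=\sum_{i=0}^{k-1}2^{i+1}\beta_i
$$
is thus at most $\frac2{13}(k+11)14^k$. Consequently $k+4+3L\le(k+11)14^k$, and $d\ge2^{k+4}\,8^L$. Choose an integer $M\ge L$ with $2^{k+4}\le d/8^M<2^{k+7}$, and write
$$
d=8^Mn_0+r,\qquad 2^{k+4}\le n_0<2^{k+7},\qquad 0\le r<8^M.
$$
We use the notation of Section 5 with this $n_0$, and put $n=n_M=8^Mn_0$.

\smallskip
{\it A tiling of $\er^n$.} The set $\zet^{n_0}$ is $q$-periodic, has level $0$, and satisfies $\mu(\zet^{n_0})=1$. Moreover,
$$
\theta(\zet^{n_0},\beta_0)=\Big(\sum_{a\in\zet}2^{-\beta_0a^2}\Big)^{n_0}-1\le\big(1+3\cdot2^{-\beta_0}\big)^{n_0}-1\le e^{3/8}-1<1.
$$
Apply Lemma \ref{double} successively with $(D,\beta)=(2^i,\beta_i)$ for $i=0,\ldots,k-1$. In every substitution use the admissible vector supplied by Lemma \ref{level}$(ii)$. The $i$th application consists of $2^{i+1}\beta_i$ substitutions, so we arrive at a $q$-periodic tiling set of level $L$ with $\mu\ge2^k$.

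Make $M-L$ further substitutions with constant $\chi$, again using Lemma \ref{level}$(ii)$. By Lemma \ref{one}$(i)$ they do not decrease $\mu$. The result is a $q$-periodic tiling set $S\subset\frac12\zet^n$ of level $M$ with $\mu(S)\ge2^k$. By Lemma \ref{level}$(i)$, incongruent points of $S$ have squared distance at least $n_0/16\ge2^k$. Hence $\sigma(S)^2\ge2^k$.

\smallskip
{\it The remaining $r$ coordinates.} If $r=0$ we are done. Otherwise, by \eqref{dim},
$$
\dim U_M+kr<\big(\tfrac87+k\big)8^M\le n/8,
$$
because $n_0\ge2^{k+4}\ge8k+10$. Using Lemma \ref{gv} repeatedly, choose $g_1,\ldots,g_{kr}\in\ef_2^n$ so that, for each $j$, every vector of
$$g_j+U_M+{\rm span}(g_1,\ldots,g_{j-1})$$
has weight greater than $n/4$. For $v\in\zet^r$ let $c_1(v),\ldots,c_{kr}(v)$ be the binary digits of the residues of $v_1,\ldots,v_r$ modulo $q$, and put $g(v)=\sum_jc_j(v)g_j\in\ef_2^n$. Define
$$
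T=\big\{\big(s+\tfrac12g(v),\,v\big)\colon s\in S,\ v\in\zet^r\big\}\subset\tfrac12\zet^d.
$$
The points with a given $v$ tile the slab $\er^n\times([0,1)^r+v)$. So $T$ is a tiling set, and it is $q$-periodic.

Take two distinct points of $T$, given by $(s,v)$ and $(s',v')$. There are three cases.
\begin{itemize}
\item If $v=v'$, their squared distance is $|s-s'|^2\ge2^k$.
\item If $v-v'$ is a non-zero element of $q\zet^r$, it is at least $q^2\ge2^k$.
\item If $v-v'\notin q\zet^r$, let $j$ be the last index with $c_j(v)\ne c_j(v')$. Twice the difference of the first $n$ coordinates, taken modulo $2$, lies in $g_j+U_M+{\rm span}(g_1,\ldots,g_{j-1})$. The squared distance therefore exceeds $n/16\ge2^k$.
\end{itemize}
Thus $\sigma(T)^2\ge2^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be the integer with $16^{k-1}<\log_2d\le16^k$. If $d$ is large, then $(k+11)14^k\le16^{k-1}$. Theorem \ref{explicit} now gives a periodic tiling set $T\subset\frac12\zet^d$ with $\sigma(T)^2\ge2^k\ge(\log_2d)^{1/4}$.
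\end{proof}

\begin{proof}[Proof of Corollary \ref{area}]
Let $T$ be as in Theorem \ref{main}, and suppose that the closed cubes at distinct points $t,s\in T$ meet. Then $|t_i-s_i|\le1$ for all $i$, with equality for some $i=j$. Their intersection has $(d-1)$-dimensional volume
$$
\prod_{i\ne j}\big(1-|t_i-s_i|\big)\le\exp\Big(-\sum_{i\ne j}|t_i-s_i|^2\Big)=\exp\big(1-|t-s|^2\big).
$$
This proves $(i)$. For $(ii)$ we use the theorem of Lagarias, Reeds and Wang \cite{LRW} and of Iosevich and Pedersen \cite{IP}: the functions $e^{2\pi i\langle t,x\rangle}$, $t\in T$, form an orthonormal basis of $L^2([0,1]^d)$ if and only if $T$ is a tiling set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clique}]
Let $T$ be as in Theorem \ref{main}. For $b\in\{0,1\}^d$ the vector $2t(b)$ lies in $\{-1,0,1,2\}^d$. Reduce these $2^d$ vectors modulo $4$. By \eqref{kel} the resulting words are pairwise dichotomous. If the words of $b$ and $b'$ differ in $p$ positions, then $|t(b)-t(b')|^2\le\frac94p$. Hence $p\ge\frac49(\log_2d)^{1/4}$.
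\end{proof}

\section{Parts of columns}

The next lemma is the known chessboard property of cube tilings, which goes back to \cite{LS2} and \cite{KP1}. We include the short proof. Its consequences for the number of congruent cubes in a box were studied in \cite{KP2}.

\begin{lemat}\label{chess}
Let $T\subset\er^d$ be a tiling set, let $\alpha\in[0,1)^d$, and let $B=\prod_i\{p_i,p_i'\}\subset\zet^d$ with $p_i\neq p_i'$. For $b\in B$ put $\eta_i(b)=1$ if $b_i=p_i$, and $\eta_i(b)=-1$ otherwise. Then
$$
\sum_{b\in B,\ \omega(b)=\alpha}\ \prod_{i\in[d]}\eta_i(b)=0.
$$
\end{lemat}

\begin{proof}
We may assume that $\alpha\in\omega(B)$. For each $i\in[d]$ and each $a\in\omega_i(B)$ take an independent uniform random sign $x_{i,a}$. For $b\in B$ consider the event that $x_{i,\omega_i(b)}=\eta_i(b)$ for all $i$. These $2^d$ events have probability $2^{-d}$ each, and by \eqref{kel} they are pairwise disjoint. So exactly one of them occurs, that is,
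$$
\sum_{b\in B}\ \prod_{i\in[d]}\frac{1+\eta_i(b)\,x_{i,\omega_i(b)}}2=1
$$
for every choice of the signs. Both sides are multilinear polynomials. Comparing their coefficients at $\prod_ix_{i,\alpha_i}$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rows}]
$(i)$ Let $Q=\{0,\ldots,m-1\}^d$ and $C=\{b\in Q\colon\omega(b)=\omega(0)\}$. Let $f$ be the indicator function of $C$. Equip $\er^Q$ with the standard inner product, and let $E_j$ be the operator of averaging along lines in direction $j$. The $E_j$ are commuting orthogonal projections, so $f$ is the orthogonal sum of the functions
$$
f_J=\prod_{j\in J}E_j\prod_{j\notin J}(I-E_j)\,f,\qquad J\subseteq[d].
$$
For $b,b'\in Q$ and $J\subseteq[d]$, let $b^J$ agree with $b'$ on $J$ and with $b$ elsewhere. Then
$$
f_\emptyset(b)=m^{-d}\sum_{b'\in Q}\ \sum_{J\subseteq[d]}(-1)^{|J|}f(b^J).
$$
If $b_i=b_i'$ for some $i$, the terms of the inner sum cancel in pairs. Otherwise the inner sum vanishes by Lemma \ref{chess}. Hence $f_\emptyset=0$. Since $f_{[d]}$ is a non-zero constant and $d\ge2$,
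$$
\sum_{j\in[d]}\langle E_jf,f\rangle=\sum_J|J|\,\|f_J\|^2>\|f\|^2=|C|.
$$
Let $\ell_j(b)$ be the line of $Q$ through $b$ in direction $j$. The left-hand side equals
$$\frac1m\sum_{j\in[d]}\ \sum_{b\in C}|C\cap\ell_j(b)|.$$
So some line contains more than $m/d$ points of $C$. On $C$ the map $b\mapsto t(b)$ is a translation, which gives the first assertion. The second is the case $m=d$.

\smallskip
$(ii)$ Let $m=2^h$ be the largest power of two with $m^3\le d$. Then $m>\frac12d^{1/3}$. Start from the tiling set $\zet\subset\er$, and let $\chi(a)\in\ef_2^h$ be the binary expansion of $a\bmod m$. The construction of Subsection \ref{iter} gives a tiling set $T_h\subset\er^{m^3}$.

Suppose that $x,y\in T_h$ and $x-y=ke_j\ne0$. Keller's condition shows that $k\in\zet$, so $x\equiv y$. By Lemma \ref{many}, the $j$th components of $x$ and $y$ are integers that differ by $k$ and have the same colour. Hence $m$ divides $k$. This settles the case $d=m^3$.

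If $d>m^3$, choose vectors $z_v\in\er^{m^3}$, $v\in\zet^{d-m^3}$, so that $z_v-z_{v'}\notin T_h-T_h$ whenever $v\ne v'$. This is possible because $T_h$ is countable. Then
$$T=\{(x+z_v,v)\colon x\in T_h,\ v\in\zet^{d-m^3}\}$$
is a tiling set. Two of its points with different $v$ differ in at least two coordinates, and points with the same $v$ have been dealt with above.
\end{proof}

\end{document}
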